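# Morita-equivalences between MV-algebras and ℓ-groups: all local algebras, and a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caramello and Russo proved that the theory of perfect MV-algebras is Morita-equivalent to the theory $\mathbb L$ of abelian ℓ-groups. They later treated local MV-algebras lying in a proper variety. We extend the Morita-equivalence to all local MV-algebras, and show that every presheaf-type theory of local MV-algebras is Morita-equivalent, through the radical, to an expansion of $\mathbb L$. We then determine all geometric theories of MV-algebras that are Morita-equivalent to $\mathbb L$ itself. There are continuum many, and for each the equivalence is unique.

## 1. Known and new results

All groups are abelian. A *theory of MV-algebras* is obtained by adding geometric axioms to the MV-axioms, in the same signature. We identify theories that prove the same sequents. "Model" means a model in sets unless a topos is mentioned. Unlike [2], we work classically, in ZFC.

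Mundici's equivalence is a Morita-equivalence [1], so we identify an MV-algebra $[0,u]$ with its unital ℓ-group $(H,u)$. It is *local* if it has exactly one maximal ideal. There is then a unique unital homomorphism $\rho:H\to\mathbb R$, with kernel $\operatorname{Rad}H$. We call $\rho(H)$ the *residue group*, and say that $H$ has *rank* $n$ if $\rho(H)=\frac1n\mathbb Z$. Perfect algebras are the local algebras of rank 1. For a subgroup $R\subseteq\mathbb R$ containing 1, the lexicographic product $R\times_{\rm lex}G$ has unit $(1,0)$.

### Previous results

* Di Nola and Lettieri [7] showed that $G\mapsto\mathbb Z\times_{\rm lex}G$ is an equivalence between ℓ-groups and perfect MV-algebras. The main theorem of Caramello and Russo [2] lifts it to a Morita-equivalence between $\mathbb L$ and the theory $\mathbb P$ of perfect MV-algebras.
* The strongest topos-theoretic extension I know is [3]. For each *proper* variety $V$, the theory of local algebras in $V$ is of presheaf type and Morita-equivalent to an expansion of $\mathbb L$. That paper also shows that the theory $\mathbb Loc$ of all local MV-algebras is not of presheaf type.
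* In sets, $G\mapsto R\times_{\rm lex}G$ is an equivalence onto a class of MV-algebras for every such $R$; see Dvurečenskij [8] and the references there. Jia and Yang [10] give a topological version of [7].

### All local MV-algebras

Let $\mathcal B$ be the countable lattice of open subsets of $\mathbb R/\mathbb Z$ whose boundary is a finite set of rational points. The theory $\mathbb W$ has one sort, the group operations, a unary predicate "$\chi x\in I$" for each $I\in\mathcal B$, and a partial operation $x^+$, given by its graph. Intervals are read modulo $\mathbb Z$, and $|\chi x|<a$ abbreviates $\chi x\in(-a,a)$. The axioms are as follows.

* **(W1)** The abelian group axioms.
* **(W2)** The assignment $I\mapsto(\chi x\in I)$ preserves finite meets and joins, including empty ones. Moreover,
$$\chi x\in I\vdash\bigvee_{\overline J\subseteq I}\chi x\in J,\qquad \chi x\in I\wedge\chi y\in J\vdash\chi(x+y)\in I+J.$$
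* **(W3)** $x^+$ is defined exactly when $|\chi x|<\frac12$. It equals $x$ if $\chi x\in(0,\frac12)$, and $0$ if $\chi x\in(-\frac12,0)$. For rational $0<a\le\frac12$, $|\chi x|<a$ implies $|\chi x^+|<a$.
* **(W4)** The operation $x\vee y=(x-y)^++y$ is idempotent, commutative and associative on the elements with $|\chi x|<\frac14$.

**Theorem 1.** *The construction $H\mapsto H/\mathbb Zu$ is a Morita-equivalence between $\mathbb Loc$ and $\mathbb W$. Imposing $\chi=0$ gives the Morita-equivalence between $\mathbb P$ and $\mathbb L$.*

The quotient $H/\mathbb Zu$ is the "wound-round" construction from Rieger's theory of cyclically ordered groups. Gluschankof [9] and Leloup [12] related such groups to MV-algebras in sets. What is new here is a geometric axiomatization for all local algebras, and the equivalence in every Grothendieck topos.

### Expansions of $\mathbb L$

Let $\mathbb Loc_{\mathbb Q}$ be $\mathbb Loc$ with a unary predicate $\operatorname{Rad}$ and the axioms
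$$\operatorname{Rad}(x)\vdash n|x|\le u\ \ (n\ge1),\qquad \top\vdash\operatorname{Rad}(x)\vee\bigvee_n n|x|\ge u,\qquad \top\vdash\bigvee_{n\ge1,\,k\in\mathbb Z}\operatorname{Rad}(nx-ku).$$
Its models are the local algebras with residue group contained in $\mathbb Q$, with their radicals.

Let $\mathbb L^c$ be $\mathbb L$ with unary predicates $C_n$ for $n\ge1$, and these axioms:

* $\top\vdash C_1(0)$;
* $C_n(g)\vdash C_n(g+nh)$;
* $C_n(g)\wedge C_n(g')\vdash\exists h\,(g'=g+nh)$;
* $C_n(g)\vdash C_m(g)$ whenever $m\mid n$;
* $C_m(g)\wedge C_n(g')\vdash\exists h\,C_{\operatorname{lcm}(m,n)}(h)$.

**Theorem 2.**

(a) *$\mathbb Loc_{\mathbb Q}$ is of presheaf type. It is Morita-equivalent to $\mathbb L^c$ through $H\mapsto\operatorname{Rad}H$, with $C_n=\{nx-u:\rho(x)=1/n\}$.*

(b) *Let $\mathbb T$ be any presheaf-type theory of local MV-algebras. Its models have residue groups contained in $\mathbb Q$, and one geometric formula defines their radicals. Hence the construction in (a) is a Morita-equivalence between $\mathbb T$ and an axiomatic extension of $\mathbb L^c$.*

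(c) *If Chang's algebra $\mathbb Z\times_{\rm lex}\mathbb Z$ is a model of such a theory $\mathbb T$, then all models of $\mathbb T$ lie in one proper variety.*

### The classification

Let $\mathcal S$ be the set of groups $R$ with $\mathbb Z\subseteq R\subseteq\mathbb Q$, with basic open sets $O_k=\{R:1/k\in R\}$. For a compact subspace $Y$, let $B_Y$ be the unital ℓ-group of locally constant functions $b:Y\to\mathbb Q$ with $b(R)\in R$ for all $R\in Y$.

Call $(X,n)$ *admissible* if the subspace $X\subseteq\mathcal S$ is a Stone space and $\frac1n\mathbb Z\in X$. Every neighbourhood of $\frac1n\mathbb Z$ contains $O_n$. Since $X$ is Hausdorff, $X\cap O_n=\{\frac1n\mathbb Z\}$, so this point is isolated. Write $X'$ for its complement in $X$, and put
$$F_{X,n}(G)=\left(\tfrac1n\mathbb Z\times_{\rm lex}G\right)\times B_{X'} .$$

**Theorem 3.** *For each admissible pair, the algebras $F_{X,n}(G)$ are, up to isomorphism, the models of a theory of MV-algebras $\mathbb T_{X,n}$ that is Morita-equivalent to $\mathbb L$.*

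*Conversely, every theory of MV-algebras that is Morita-equivalent to $\mathbb L$ equals $\mathbb T_{X,n}$ for exactly one admissible pair. Every such Morita-equivalence is isomorphic to the one given by $F_{X,n}$.*

The theorem of [2] is the existence statement for $X=\{\mathbb Z\}$. The converse is the main work of this paper.

**Corollary.** *There are exactly continuum many theories of MV-algebras Morita-equivalent to $\mathbb L$. Among them, only $\mathbb P$ has a model that maps to the two-element algebra. The class $\{R\times_{\rm lex}G\}$, for fixed $R\subseteq\mathbb R$, is the class of models of one of them if and only if $R$ is cyclic.*

## 2. Tools

We use the following standard facts about ℓ-groups and MV-algebras (see [4]).

**Primes.** An ℓ-group is a subdirect product of its totally ordered quotients $H/\mathfrak q$, with $\mathfrak q$ prime. Elements of a unital ℓ-group induce continuous real functions on its compact Hausdorff space of maximal ideals. Those inducing zero form the radical. They are the *infinitesimals*, meaning that $k|x|\le u$ for all $k$. In a local algebra, $\rho(x)>0$ implies $x>0$. An element $\beta$ is *Boolean* if $\beta\wedge(u-\beta)=0$. It splits $H$ as a product of two factors, which we call "on $\beta$" and "off $\beta$".

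**Transfer from $\mathbb R$.** A universal sentence true in $(\mathbb R,1)$ holds in every nonzero totally ordered unital group, by completeness of the theory of divisible ordered groups with a positive constant. So quasi-identities true in $\mathbb R$ hold in all ℓ-groups, and likewise with a unit.

**Natural operations.** Let $P$ be a finitely presented ℓ-group. By Yoneda's lemma, a map $\operatorname{Hom}(P,G)\to G$ natural in $G$ is given by a term. It is therefore continuous on $\operatorname{Hom}(P,\mathbb R)$, which is a cone in some $\mathbb R^k$ and so is connected. By transfer, it is determined by its values there. This applies to natural maps $\operatorname{Hom}(P,G)\times(G^+)^k\to G$ as well.

A *geometric construction* presents each new sort as a quotient of a disjoint union of geometrically definable sets. The equivalence relation, the new relations and the graphs of the new operations must be given piecewise by geometric formulas. A theory is *countable* if its signature, its set of axioms and its disjunctions are countable.

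**Lemma 1.** *Let $\Phi,\Psi$ be geometric constructions in opposite directions between two countable geometric theories. Suppose we are given geometrically defined comparison maps between the identity and each of $\Psi\Phi$ and $\Phi\Psi$. If, in sets, the constructions send models to models and the comparison maps are isomorphisms, then they form a Morita-equivalence.*

*Proof.* The classifying topos of a countable geometric theory has enough points [13, §6.2]. Each required property is a family of inclusions between subobjects built from the model by finite limits and colimits. These inclusions hold at every point, hence for the universal model, hence for all its inverse images. Naturality follows because homomorphisms and inverse images preserve geometric formulas. ∎

A *system* $\Theta$ is a finite set of MV-equations. Its solutions are tuples in $[0,u]$. Its real solution set $|\Theta|\subseteq[0,1]^r$ is a finite union of rational polytopes. A *pp formula* has the form $\exists\bar y\,\Theta(\bar x,\bar y)$. Every geometric formula in the MV-signature is equivalent to a disjunction of pp formulas.

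For a theory $\mathbb T$ of presheaf type we use these facts, for which see Caramello [14] and [2, §2.4]:

* Sequents valid in all models are provable.
* Every model is a filtered colimit of finitely presentable models.
* Every finitely presentable model has a *determining tuple*: a finite tuple whose image determines any homomorphism to a $\mathbb T$-model.
* A relation on models that is preserved by homomorphisms and commutes with filtered colimits is geometrically definable.

**Lemma 2.** *Let $\mathbb T$ be a presheaf-type theory of MV-algebras, and $\bar a$ a finite tuple in the unit interval of a finitely presentable model $M$. There is a pp formula $\psi$ whose solutions in any model $M'$ are exactly the tuples $f(\bar a)$ with $f:M\to M'$.*

*Proof.* These tuples form a relation to which the last fact applies. Take a pp disjunct of its definition that holds of $\bar a$. It holds of every $f(\bar a)$. ∎

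## 3. Proof of Theorem 1

Let $E$ be a model of $\mathbb W$ and $x\in E$. The sets $I$ for which "$\chi x\in I$" holds form a prime filter of $\mathcal B$. Their closures have a common point by compactness, and only one by primeness. Call it $\chi(x)$. By (W2), the filter consists exactly of the sets containing $\chi(x)$, and $\chi:E\to\mathbb R/\mathbb Z$ is a homomorphism.

By (W3) and (W4), $\vee$ is a translation-invariant semilattice operation on $\ker\chi$. So $\ker\chi$ is an ℓ-group. Outside the kernel, $x^+$ is determined by $\chi$.

For a local $H$, put $\Phi H=H/\mathbb Zu$ and $\chi[h]=\rho(h)+\mathbb Z$. Put $[h]^+=[h\vee0]$ when $|\rho(h)|<\frac12$. Axioms (W1)–(W3) are immediate. Axiom (W4) holds because its joins are computed in $H$, using the lifts with $|\rho|<\frac14$.

Conversely, put
$$\Psi E=\{(x,r)\in E\times\mathbb R:\chi(x)=r+\mathbb Z\},\qquad u=(0,1).$$
Declare $(x,r)\ge0$ if $r>0$, or if $r=0$ and $x\ge0$ in $\ker\chi$. The join of $(x,r)$ with $0$ is $(x,r)$, $(x^+,0)$ or $0$, according as $r$ is positive, zero or negative. So $\Psi E$ is a unital ℓ-group. Any element with $r\neq0$ generates the improper ideal, so $\Psi E$ is local.

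The maps
$$H\to\Psi\Phi H,\quad h\mapsto([h],\rho(h)),\qquad\qquad \Phi\Psi E\to E,\quad[(x,r)]\mapsto x$$
are bijective group homomorphisms. The first preserves and reflects the order, because $\rho(h)>0$ implies $h>0$. The second preserves $\chi$ and $^+$. So both are isomorphisms.

It remains to check that everything is geometric. In a local algebra,
$$\rho(h)>a\iff\bigvee_{n\ge1,\ k/n>a}nh\ge ku ,$$
so $\Phi$ is geometric.

For $\Psi$, take the disjoint union over $q\in\mathbb Q$ of the sets $\{x:\chi x\in(q-\frac18,q+\frac18)\}$. Let the element $x$ of the $q$-th set, written $x_q$, represent the unique $(x,r)\in\Psi E$ with $|r-q|<\frac18$. Then:

* $x_q$ and $y_{q'}$ represent the same element iff $x=y$ and $|q-q'|<\frac12$.
* $x_q+y_{q'}=z_{q''}$ iff $x+y=z$ and $|q+q'-q''|<\frac12$.
* $r$ lies in a given rational open interval $J$ iff $\chi x\in J\cap(q-\frac18,q+\frac18)$.

The graph of $h\mapsto h\vee0$ is the union of three geometric cases. The value is $h$ if $r>0$, and $0$ if $r<0$. If $|r|<\frac12$, it is the element $(x^+,r')$ with $|r'|<\frac12$. The remaining ℓ-group structure is definable from these operations.

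The comparison maps are also geometric. They send $h$ to $[h]_q$ for any $q$ with $|\rho(h)-q|<\frac18$, and $[x_q]$ to $x$. Lemma 1 applies.

Finally, add the axioms $|\chi x|<a$ for all rational $a>0$. The predicates become trivial, $^+$ becomes total, and $\mathbb W$ becomes $\mathbb L$. On the other side these axioms say $\rho(H)=\mathbb Z$, and $\Psi E=\mathbb Z\times_{\rm lex}E$. ∎

## 4. Moving solutions of equations

An element $a$ is *rational modulo* a prime $\mathfrak q$ if $ja-iu\in\mathfrak q$ for some integers $i$ and $j\ge1$. The prime is *rational* if every element is, that is, if $H/\mathfrak q\subseteq\mathbb Q$.

The next proof uses the standard hat functions of a triangulation [4].

**Lemma 3.** *Let $\bar a$ solve $\Theta$ in $H$, with $a_1$ irrational modulo a prime $\mathfrak q$. There are $\delta\in H^+\setminus\mathfrak q$ and $\bar c\in\mathbb Z^r$ such that:*

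1. *$c_1\ne0$, and $c_j=0$ whenever $a_j\in\mathfrak q$;*
2. *for every unital homomorphism $f:H\to H'$ and every $0\le\eta\le f(\delta)$, the tuple $f(\bar a)+\eta\bar c$ solves $\Theta$.*

*Proof.* Triangulate $[0,1]^r$, with rational vertices, so that $|\Theta|$ is a union of simplices. Let $\lambda_v$ be the barycentric coordinate function of the vertex $v$. Choose $D\ge1$ so that all $Dv$ are integer vectors and all $D\lambda_v$ have integer coefficients. By McNaughton's theorem, $D\lambda_v$ is given by a unital ℓ-group term $t_v$. Put $b_v=t_v(\bar a)\ge0$. By transfer,
$$\sum_v b_v=Du,\qquad\sum_v b_v\,(Dv)=D^2\bar a.\tag{1}$$

Let $\sigma=\{v:b_v\notin\mathfrak q\}$. Consider two equivalence relations on $\sigma$: having the same first coordinate, and having commensurable $b_v$ modulo $\mathfrak q$. If either had a single class, (1) would make $a_1$ rational modulo $\mathfrak q$. Two equivalence relations, each with several classes, cannot together relate all pairs. So there are $v,w\in\sigma$ with $v_1\ne w_1$ and with $b_v,b_w$ incommensurable modulo $\mathfrak q$. Name them so that $b_v\ge b_w$ modulo $\mathfrak q$.

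Put $\bar c=D(w-v)$. If $a_j\in\mathfrak q$, then (1) forces the $j$-th coordinate of every vertex in $\sigma$ to vanish. This proves assertion 1.

In $H/\mathfrak q$, the group generated by $b_v$ and $b_w$ has infinitely many elements in $[0,b_v]$. Otherwise both would be multiples of its least positive element. The smallest gap among $D^2+1$ such elements is a positive $e$ with $D^2e\le b_v$. Lift $\min(e,b_w)$ to $\delta_0\in H$ with $0\le\delta_0\le b_w$, and put
$$\delta=\bigl(\delta_0-(D^2\delta_0-b_v)^+\bigr)^+ .$$
Then $\delta\equiv\delta_0\not\equiv0$ modulo $\mathfrak q$. Checking in totally ordered quotients gives $\delta\le b_w$ and $D^2\delta\le b_v$.

In $\mathbb R$, the conditions
$$\bar x\in|\Theta|,\qquad 0\le y\le t_w(\bar x),\qquad D^2y\le t_v(\bar x)$$
imply $\bar x+y\bar c\in|\Theta|$. Indeed, if $y>0$, then $v$ and $w$ are vertices of the smallest simplex containing $\bar x$, and we move weight $Dy\le\lambda_v(\bar x)$ from $v$ to $w$. Transferring this implication to $H'$ proves assertion 2. ∎

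**Lemma 4.** *Let $R\subseteq\mathbb Q$, and let $N$ be totally ordered. Suppose that $(\bar p,\bar x)$ solves $\Theta$ in $R\times_{\rm lex}N$, with $x_1>0$. There are $k\ge1$ and $\bar c\in\mathbb Z^r$, with $c_1>0$, such that $\bar pu+y\bar c$ solves $\Theta$ whenever $0\le ky\le u$, in any unital ℓ-group containing $\bar pu$.*

*Proof.* By transfer, $(\bar p,\bar x)$ satisfies the inequalities defining one of the rational polytopes $Q$ that make up $|\Theta|$. Applying $\rho$ gives $\bar p\in Q$. By transfer again, the first coordinate is not bounded by $p_1$ on $Q$. So $Q$ has a rational point $\bar p'$ with $p_1'>p_1$. Choose $k$ so that $\bar c=k(\bar p'-\bar p)$ is integral. The assertion holds in $\mathbb R$ by convexity, and in general by transfer. ∎

**Lemma 5.** *Suppose $x\ge0$ is not a nonzero infinitesimal modulo any prime. Then $kx\wedge u$ is Boolean for some $k\ge1$.*

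*Proof.* The elements $y_k=x\wedge(u-kx)^+$ decrease. If none is zero, an ideal maximal among those avoiding all $y_k$ is prime, and $x$ is a nonzero infinitesimal modulo it. So some $y_k$ is zero. Modulo every prime, either $x=0$ or $kx\ge u$. ∎

## 5. Proof of Theorem 2

**(a)** Consider the following algebraic theory. It has sorts $E_t$ for $t\in\mathbb Q/\mathbb Z$, and operations
$$+:E_s\times E_t\to E_{s+t},\qquad -:E_t\to E_{-t},\qquad 0\in E_0$$
satisfying the abelian group laws. It also has lattice operations making $E_0$ an ℓ-group.

A model of $\mathbb Loc_{\mathbb Q}$ gives such a structure, with $E_{k/n}=\{x:\operatorname{Rad}(nx-ku)\}$ for $0\le k/n<1$. Conversely, take $H=\coprod_{q\in\mathbb Q}E_{q+\mathbb Z}$, ordered as in §3. These constructions are geometric, and in sets they are the inverse constructions of §3. By Lemma 1, $\mathbb Loc_{\mathbb Q}$ is Morita-equivalent to an algebraic theory, so it is of presheaf type.

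For a model $H$, put $G=\operatorname{Rad}H$. Each $C_n=\{nx-u:\rho(x)=1/n\}$ is empty or a coset of $nG$, and the axioms of $\mathbb L^c$ hold.

Conversely, let $(G,C_n)$ be a model of $\mathbb L^c$. For $g\in C_n$, put
$$H_n=\{(k/n,\ kg/n+h):k\in\mathbb Z,\ h\in G\}\subseteq\mathbb Q\times_{\rm lex}(G\otimes\mathbb Q).$$
The axioms show that $H_n$ does not depend on $g$, that $H_m\subseteq H_n$ for $m\mid n$, and that these groups form a directed family containing $(1,0)$. Their union $H$ meets $0\times(G\otimes\mathbb Q)$ in $G$. So $H$ is a local unital ℓ-subgroup with radical $G$. Its residue group contains $1/n$ exactly when $C_n\neq\emptyset$, and its $n$-th coset is then $g+nG=C_n$.

If $(G,C_n)$ came from a model, then $x\mapsto(\rho(x),\,x-\rho(x)u)$ is an isomorphism from that model onto $H$. To identify its image, take $z$ with $\rho(z)=1/n$ and put $g=nz-u$. For $\rho(x)=k/n$ we have $x-\rho(x)u=kg/n+(x-kz)$.

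Finally, $H$ is a quotient of $\coprod_{n,k}C_n\times G$. Its equality and operations are geometric after clearing denominators. The comparison map is given by $nx-ku=kg+nh$. Lemma 1 applies.

**(b)** Homomorphisms between local algebras commute with $\rho$. Suppose that a finitely presentable model $M$ has an element $a\in[0,u]$ with $\rho(a)$ irrational. By Lemma 2, $a$ satisfies a pp formula all of whose solutions in $M$ have residue $\rho(a)$. Apply Lemma 3 to $a$ and its witnesses, with $\mathfrak q=\operatorname{Rad}M$. It gives a solution $a+c_1\delta$ with a different residue, a contradiction. By filtered colimits, all models have residue groups contained in $\mathbb Q$.

The radical is preserved and reflected by homomorphisms, so it is geometrically definable. With this definition, $\mathbb T$ proves the axioms of $\mathbb Loc_{\mathbb Q}$, since they hold in all its models. Axiomatic extensions correspond to subtoposes of the classifying topos [14], so (a) gives the last assertion.

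**(c)** The element $(0,1)$ of Chang's algebra satisfies a pp disjunct of the formula defining the radical. Apply Lemma 4 to it and its witnesses, with $R=\mathbb Z$. In every model, $0\le ky\le u$ then implies $c_1y\in\operatorname{Rad}H$. So no residue lies in $(0,1/k)$, and every model has rank at most $k$. By Komori's classification, recalled next, these algebras lie in one proper variety. ∎

**Proper varieties.** By Komori [11] (see also [4, Ch. 8]), proper varieties correspond to pairs $J\subseteq I$ of finite divisor-closed sets of positive integers. A nontrivial chain lies in the variety iff its rank is in $J$, or it is simple with rank in $I$. The same criterion holds for local algebras, by subdirect representation. The corresponding extension of $\mathbb L^c$ is therefore
$$C_n(g)\vdash\bot\quad(n\notin I),\qquad\qquad C_n(g)\vdash_{g,h}h=0\quad(n\notin J).$$

A local algebra of rank $n$ can be written as $\mathbb Z\times_{\rm lex}G$ with unit $(n,g)$ [6], but only the coset of $g$ is canonical. For example, $(k,x)\mapsto(k,3x-k)$ preserves the unit $(2,1)$ and fixes no nonzero element of the radical. This is why $\mathbb L^c$ uses predicates rather than constants.

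**Beyond proper varieties.** Take the axiom $\bigvee_{p\text{ prime}}\exists z\,(pz=u)$. Under the hypothesis $\exists z\,(pz=u)$, impose the theory of the algebras $\frac1p\mathbb Z\times_{\rm lex}G$ from Theorem 3. The hypotheses are then mutually exclusive, so the classifying topos is a coproduct of presheaf toposes and is itself a presheaf topos. Thus (b) also covers theories with non-simple models of unbounded rank.

## 6. Proof of Theorem 3: existence

Fix an admissible pair, and regard $B_X=\frac1n\mathbb Z\times B_{X'}$ as a subalgebra of each $F_{X,n}(G)$. It is countable, because $X$ is compact and second countable.

Let $b\in B_X$. By compactness, $X$ has a clopen partition $W_1,\dots,W_s$ such that $W_i\subseteq O_{k_i}$ and $b$ has a constant value $j_i/k_i$ on all of $X\cap O_{k_i}$. Let $\psi_b(y)$ say:

> There are pairwise disjoint $z_1,\dots,z_s\ge0$ with $\sum k_iz_i=u$ and $y=\sum j_iz_i$.

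The element $b$ is a solution, with $z_i=k_i^{-1}1_{W_i}$.

It is the only solution in $F_{X,n}(G)$. Indeed, this algebra is a subdirect product of chains, each having residue group some $R\in X$ and sending $b$ to $b(R)u$. In such a chain exactly one $z_i$ is nonzero, and it equals $u/k_i$. So $R\in O_{k_i}$, and $y=(j_i/k_i)u=b$ there.

Define $\mathbb T_{X,n}$ by the following countable list of geometric axioms.

1. Each $\psi_b$ has a unique solution $y_b$, and $b\mapsto y_b$ is an injective unital homomorphism. This splits a model as $H_1\times H_2$, with $\frac1n\mathbb Z\subseteq H_1$ and $B_{X'}\subseteq H_2$.
2. Every element of $H_2$ is some $y_b$.
3. In $H_1$, with unit $u_1$, every $x$ satisfies $3n|x-\frac in u_1|\le u_1$ for some $i\in\mathbb Z$.
4. In $H_1$, $3n|x|\le u_1$ implies $6n|x|\le u_1$.

Each $F_{X,n}(G)$ is a model. Conversely, in any model the set $G=\{x\in H_1:3n|x|\le u_1\}$ is closed under doubling, so it is the radical of $H_1$. Axioms 2 and 3 then identify the model with $F_{X,n}(G)$.

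This recovery of $G$ is geometric. So is the construction of $F_{X,n}(G)$ as $\coprod_{b\in B_X}G$, and so is the comparison $(b,g)\mapsto y_b+g$. Lemma 1 gives the Morita-equivalence. ∎

## 7. Proof of Theorem 3: classification

The idea is that modifying homomorphisms of MV-algebras produces natural operations on ℓ-groups. These are continuous over $\mathbb R$, where the following obstruction applies.

**Lemma 6.** *Let $d:[0,\infty)^2\to\mathbb R$ be continuous. Suppose there are equivalence relations $\sim$ and $\approx$ such that $d(s,t)=d(s',t')$ iff $s\sim s'$ and $t\approx t'$. Then one of them has a single class.*

*Proof.* Otherwise choose $s_0\not\sim s_1$ and $t_0\not\approx t_1$, and consider the rectangle they span. Antipodal boundary points $P,P'$ lie on opposite sides, so $d(P)-d(P')\neq0$. But this difference changes sign as $P$ travels halfway round the boundary. ∎

Let $\mathbb T$ be a theory of MV-algebras with a Morita-equivalence to $\mathbb L$. Then $\mathbb T$ is of presheaf type. Let $F$ be the induced equivalence from ℓ-groups to $\mathbb T$-models. It is fully faithful as a functor to MV-algebras, and it preserves filtered colimits. It sends finitely presented ℓ-groups to finitely presentable $\mathbb T$-models.

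Write $F_f$ for the image of a homomorphism $f$, and $x[f]$ for $F_f(x)$. Put
$$B=F(0),\qquad K=F(\mathbb Z).$$
Identify $g\in G^+$ with the homomorphism $\mathbb Z\to G$ sending $1$ to $g$. Thus the homomorphisms $K\to F(G)$ are exactly the $F_g$, and $\operatorname{End}K\cong(\mathbb N,\cdot)$.

Since $0$ is a zero object, $B$ is naturally a retract of each $F(G)$. Write $\pi=F_0$ for the projection onto $B$, and $N(G)$ for its kernel. Every homomorphism between models fixes $B$ and commutes with $\pi$. Put $N=N(\mathbb Z)$. It is nonzero, since $\pi\ne\mathrm{id}_K$.

### Step 1. $B=B_X$ for a Stone subspace $X\subseteq\mathcal S$

The only endomorphism of $B$ is the identity. By Lemma 2, each element of its unit interval is the unique solution in $B$ of a pp formula. By Lemma 3, every prime of $B$ is therefore rational, and hence maximal.

So $B$ is a group of rational-valued functions on its maximal spectrum $X$. Let $R_{\mathfrak m}\subseteq\mathbb Q$ be the quotient at $\mathfrak m$. Lemma 5, applied to $|jb-iu|$, shows that the level sets of each $b\in B$ are clopen and have characteristic functions in $B$. These sets separate points. Hence $X$ is a Stone space, and $B$ consists of all locally constant functions with $b(\mathfrak m)\in R_{\mathfrak m}$ (compare [5]).

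It remains to show that the open sets $U_k=\{\mathfrak m:1/k\in R_{\mathfrak m}\}$ form a base. Then $\mathfrak m\mapsto R_{\mathfrak m}$ embeds $X$ in $\mathcal S$.

Let $W$ be a clopen neighbourhood of $\mathfrak m$. Take a pp formula with unique solution $1_W$, together with witnesses. Their values at $\mathfrak m$ generate, with $1$, a group $\frac1k\mathbb Z$, and $\mathfrak m\in U_k$. Suppose $U_k\not\subseteq W$, and choose a nonempty clopen $W'\subseteq U_k\setminus W$. On $W'$, replace $1_W$ and the witnesses by their values at $\mathfrak m$. This gives a second solution, a contradiction.

### Step 2. For finitely presented $P$, the ideal $N(P)$ contains no nonzero Boolean element

Let $\beta\in N(P)$ be Boolean. Given $h:P\to G$ and $s,t\in G^+$, consider the homomorphism $K\to F(G)$ that equals $F_s$ on $\beta[h]$ and $F_t$ off $\beta[h]$. It is $F_{d(h,s,t)}$ for a unique $d(h,s,t)\in G^+$. The operation $d$ is natural in $G$, and $d(h,s,s)=s$.

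Take $G=\mathbb R$ and fix $h$. Lemma 6 applies, with $s\sim s'$ when $F_s,F_{s'}$ agree on $\beta[h]$, and $t\approx t'$ when $F_t,F_{t'}$ agree off $\beta[h]$. So $d(h,\cdot,\cdot)$ is one of the two projections.

The function $h\mapsto d(h,1,0)\in\{0,1\}$ is continuous on the connected cone $\operatorname{Hom}(P,\mathbb R)$. It vanishes at $h=0$, because $\beta[0]=0$. Hence $d(h,s,t)=t$ over $\mathbb R$, and therefore over every $G$.

Let $F_f$ be the endomorphism of $F(P)$ that equals $\pi$ on $\beta$ and the identity off $\beta$. For $t\in P^+$ we have $f(t)=d(\mathrm{id},0,t)=t$. So $f=\mathrm{id}$, and $\beta=F_f(\beta)=0$.

### Step 3. The irrational primes of $K$ form a chain

Suppose $\mathfrak q_1,\mathfrak q_2$ are incomparable irrational primes. Choose a determining tuple $\bar a$ of $K$ that contains an irrational element modulo each of them. Let $\psi$ be its formula from Lemma 2. Apply Lemma 3 at each $\mathfrak q_i$ to $\bar a$ and its witnesses. We get $\delta_i\notin\mathfrak q_i$ and integer vectors whose parts $\bar c_i$ in the $\bar a$-coordinates are nonzero.

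We may replace $\delta_i$ by its meet with any positive element outside $\mathfrak q_i$. Incomparability provides disjoint positive elements $y_i\notin\mathfrak q_i$. Also $N\not\subseteq\mathfrak q_i$, since all primes of $B$ are rational. So we may assume
$$\delta_1\wedge\delta_2=0,\qquad\delta_1,\delta_2\in N.$$

For $g,s,t\in G^+$, the tuple
$$\bar a[g]+(\delta_1[g]\wedge\delta_1[s])\,\bar c_1+(\delta_2[g]\wedge\delta_2[t])\,\bar c_2\tag{2}$$
satisfies $\psi$, with the correspondingly perturbed witnesses. Indeed, modulo each prime one perturbation vanishes, and Lemma 3 covers the other. So (2) equals $\bar a[d(g,s,t)]$ for a unique $d(g,s,t)\in G^+$, and $d$ is natural.

The two perturbations lie in the ideals generated by $\delta_1[g]$ and $\delta_2[g]$, which intersect in zero. Thus, for fixed $g$, two tuples (2) are equal iff both perturbations agree. Lemma 6 applies over $\mathbb R$ with $g=1$, and gives
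$$d(1,1,0)=d(1,0,0)\quad\text{or}\quad d(1,0,1)=d(1,0,0).$$
By naturality, the same equality holds over $\mathbb Z$. There $\delta_i[1]=\delta_i$ and $\delta_i[0]=0$, so it says $\delta_1\bar c_1=0$ or $\delta_2\bar c_2=0$. This is a contradiction.

### Step 4. The shape of $K$

Let $0<x\in N$. By Step 2 and Lemma 5, $x$ is a nonzero infinitesimal modulo some prime, which must be irrational. Let $\mathfrak q$ be the intersection of the chain of irrational primes. It is prime, and every such $x$ is a nonzero infinitesimal modulo $\mathfrak q$.

Hence $N\cap\mathfrak q=0$, and $N$ is totally ordered. The map $B\to K/\mathfrak q$ is evaluation at some point $R\in X$. Since $K=B\oplus N$ as a group, we obtain $K/\mathfrak q=R\times_{\rm lex}N$ and
$$K=\{(b,(b(R),x)):b\in B,\ x\in N\}\subseteq B\times(R\times_{\rm lex}N).\tag{3}$$

### Step 5. $R$ and $N$ are cyclic

Take strictly positive $x,x'\in N$, and a determining tuple $\bar a$ with $a_1=x$ and $a_2=x'$. Let $\bar a^*$ consist of $\bar a$ and witnesses for its formula from Lemma 2, so that $\bar a^*$ solves a system $\Theta$. Apply Lemma 4 to the image of $\bar a^*$ in $R\times_{\rm lex}N$, obtaining $k$ and $\bar c^*$. Let $\bar c$ be the part of $\bar c^*$ in the $\bar a$-coordinates, so $c_1>0$.

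The tuple $\pi(\bar a^*)$ is constant on a clopen neighbourhood $W$ of $R$. Let $y\in K$ satisfy $0\le ky\le u$, with $\pi(y)$ vanishing outside $W$. Then $\pi(\bar a^*)+y\bar c^*$ solves $\Theta$. To check this, use (3). At points outside $W$ nothing changes, while Lemma 4 applies at points of $W$ and in $R\times_{\rm lex}N$.

Lemma 2 therefore gives an endomorphism $e_y$ of $K$ with
$$e_y(\bar a)=\pi(\bar a)+y\bar c.\tag{4}$$
In particular $c_1y=e_y(x)\in N$, so $y\in N$.

If $R$ were not cyclic, it would contain $1/j$ for some $j\ge k$. We could then take $y=j^{-1}1_{W'}\in B$, with $W'\subseteq W\cap O_j$ a clopen neighbourhood of $R$. This contradicts $B\cap N=0$. So $R=\frac1n\mathbb Z$, the pair $(X,n)$ is admissible, and (3) becomes
$$K=(R\times_{\rm lex}N)\times B_{X'}.$$

Equation (4) applies to every $y\in N^+$. Any endomorphism $e\neq\pi$ of $K$ is injective on $N$. Otherwise $e(y)=0$ for some $0<y\in N$, and (4) gives $e\circ e_y=\pi$. But $e_y\ne\pi$, and $(\mathbb N,\cdot)$ has no zero divisors.

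Now $e_x(c_1x'-c_2x)=0$ by (4), so $c_1x'=c_2x$. As $x'$ was arbitrary, we may regard $N$ as a subgroup of $\mathbb Q$ with $x=1$. Then $e_y$ acts on $N$ as multiplication by $c_1y$.

If $N$ is not cyclic, some $c_1y$ has reduced denominator $b>1$. The ring $\{r\in\mathbb Q:rN\subseteq N\}$ then contains $1/b$. So multiplication by $b$ on $N$ extends to a nontrivial automorphism of $K$, which is impossible. Thus $N=\mathbb Z\varepsilon$ for some $\varepsilon>0$.

### Step 6. The shape of $F(G)$

The decomposition $B=R\times B_{X'}$ splits $F(G)$ naturally as $H_1(G)\times H_2(G)$. A homomorphism $K\to F(G)$ fixes $B$, so it amounts to a homomorphism $R\times_{\rm lex}\mathbb Z\to H_1(G)$. Such a homomorphism can send $\varepsilon$ to any nonnegative infinitesimal, and is determined by that choice. We obtain a natural bijection
$$\theta:G^+\to(\operatorname{Rad}H_1(G))^+,\qquad\theta(g)=\varepsilon[g].$$

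In particular, an endomorphism of $F(G)$ is the identity if it fixes $\theta(g)$ for all $g$ in a set of positive generators of $G$. Apply this to the endomorphism that is the identity on $H_1(G)$ and $\pi$ on $H_2(G)$. It follows that $H_2(G)=B_{X'}$.

We claim that $N(G)$ consists of infinitesimals. By filtered colimits, we may assume that $G$ is finitely presented, with positive generators $g_1,\dots,g_r$.

First, every element of $F(G)$ has a rational value at every maximal ideal $\mathfrak m$. Otherwise choose $a\in[0,u]$ with an irrational value there. Apply Lemmas 2 and 3 to $(a,\theta(g_1),\dots,\theta(g_r))$. All the $\theta(g_i)$ lie in $\mathfrak m$, so we obtain an endomorphism that fixes them and moves $a$. This is impossible.

Now suppose that $x\in N(G)^+$ has a positive value at some $\mathfrak m$. Its values form a compact subset of $\mathbb Q$, so some rational $i/j$ between $0$ and $x(\mathfrak m)$, with $i,j>0$, is not a value. The element $(jx-iu)^+$ is nonzero and lies in $N(G)$. Modulo each prime it is zero or non-infinitesimal. Lemma 5 now contradicts Step 2. This proves the claim.

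Hence $N(G)=\operatorname{Rad}H_1(G)$ and, naturally in $G$,
$$F(G)=\bigl(\tfrac1n\mathbb Z\times_{\rm lex}N(G)\bigr)\times B_{X'} .$$

### Step 7. $\theta$ is additive

For $G=\mathbb Z$, write $\theta(j)=\alpha(j)\varepsilon$. Then $\alpha$ is a bijection of $\mathbb N$. By functoriality, $\alpha(1)=1$ and $\alpha(ij)=\alpha(i)\alpha(j)$.

The operation $s(g,h)=\theta^{-1}(\theta g+\theta h)$ is natural, so it is given by a term. Hence there are integers $a,b$ with $s(j,1)=aj+b$ for all large $j$. Since $\alpha(s(j,1))=\alpha(j)+1$, the map $j\mapsto s(j,1)$ is injective with cofinite image in $\mathbb N$. So $a=1$, and
$$\alpha(j+b)=\alpha(j)+1\qquad\text{for all large }j.$$
As $\alpha$ is nonnegative, this forces $b>0$ and $\alpha(j)/j\to1/b$. For $i\ge1$ we conclude that
$$\alpha(i)=\lim_{j\to\infty}\frac{\alpha(ij)}{\alpha(j)}=i.$$

Thus $s$ is addition on $\mathbb N$. By homogeneity and continuity it is addition on $[0,\infty)$, and hence on every $G^+$. The additive bijection $\theta$ of positive cones extends to a natural isomorphism of ℓ-groups $G\cong N(G)$. Therefore $F\cong F_{X,n}$.

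### Conclusion

The theories $\mathbb T$ and $\mathbb T_{X,n}$ have the same models. Both are of presheaf type, so they prove the same sequents.

The pair $(X,n)$ is determined by the theory. The space $X$ consists of the simple quotients of the initial model, and $n$ is the rank of any non-simple local quotient of a model.

Finally, $\mathbb L$ is classified by the topos of functors from finitely presented ℓ-groups to sets. A Morita-equivalence is determined by the corresponding $\mathbb T$-model in that topos, which is the restriction of $F$. So $F\cong F_{X,n}$ proves uniqueness of the equivalence. ∎

**Proof of the Corollary.** Each $\mathbb T_{X,n}$ is countable, so there are at most continuum many. The pairs $(\{\frac12\mathbb Z,R\},2)$, with $R\ne\mathbb Z$ and $\frac12\notin R$, are admissible and give continuum many.

If a model maps to the two-element algebra, then $\mathbb Z\in X$. The only neighbourhood of $\mathbb Z$ in $\mathcal S$ is the whole space, so $X=\{\mathbb Z\}$.

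The models of $\mathbb T_{X,n}$ are local exactly when $X=\{\frac1n\mathbb Z\}$, which gives the last assertion. ∎

## References

1. O. Caramello, A. C. Russo, *The Morita-equivalence between MV-algebras and lattice-ordered abelian groups with strong unit*, J. Algebra 422 (2015); arXiv:1312.1272.
2. O. Caramello, A. C. Russo, *Lattice-ordered abelian groups and perfect MV-algebras: a topos-theoretic perspective*, Bull. Symb. Logic 22 (2016); arXiv:1409.4730.
3. O. Caramello, A. C. Russo, *On the geometric theory of local MV-algebras*, J. Algebra 479 (2017); arXiv:1602.03867.
4. R. Cignoli, I. D'Ottaviano, D. Mundici, *Algebraic Foundations of Many-Valued Reasoning*, Kluwer, 2000.
5. R. Cignoli, E. Dubuc, D. Mundici, *Extending Stone duality to multisets and locally finite MV-algebras*, J. Pure Appl. Algebra 189 (2004).
6. A. Di Nola, I. Esposito, B. Gerla, *Local algebras in the representation of MV-algebras*, Algebra Universalis 56 (2007).
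7. A. Di Nola, A. Lettieri, *Perfect MV-algebras are categorically equivalent to abelian ℓ-groups*, Studia Logica 53 (1994).
8. A. Dvurečenskij, *Pseudo MV-algebras and lexicographic product*, arXiv:1406.2339.
9. D. Gluschankof, *Cyclic ordered groups and MV-algebras*, Czechoslovak Math. J. 43 (1993).
10. Y. Jia, Y. Yang, *Topological lifting of Mundici equivalence and Di Nola–Lettieri equivalence*, arXiv:2611.10087.
11. Y. Komori, *Super-Łukasiewicz propositional logics*, Nagoya Math. J. 84 (1981).
12. G. Leloup, *MV-algebras and partially cyclically ordered groups*, arXiv:1902.04839.
13. M. Makkai, G. Reyes, *First Order Categorical Logic*, Lecture Notes in Math. 611, Springer, 1977.
14. O. Caramello, *Theories, Sites, Toposes*, Oxford University Press, 2018.
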